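\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Webs of large abelian varieties]{Webs of large abelian varieties in projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an unobstructed abelian variety with trivial normal bundle in a simply-connected projective manifold $X$, with $\frac12\dim X\le \dim A<\dim X$. We show, in any characteristic and without a symplectic form, that a hypersurface of $X$ misses a positive-dimensional abelian subvariety of a deformation of $A$. The same method shows that a simply-connected Calabi--Yau manifold of Picard number one cannot be covered by abelian varieties of more than half its dimension. Neither bound can be lowered. The proofs apply a subnormality theorem of Zenkov's type to groups generated by inertia.
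\end{abstract}

\maketitle

\noindent {\sc Keywords.} abelian variety, trivial normal bundle, Calabi--Yau manifold, inertia group, subnormal subgroup

\medskip
\noindent {\sc AMS Classification.} 14J40, 14J32, 14K12, 20D35

\section{Introduction}

Our main result is the theorem below. The terms `unobstructed' and `covered' are explained in Definition \ref{d.terms}.

\begin{theorem}\label{t.main}
Let $X$ be a simply-connected projective manifold of dimension $n$ over an uncountable algebraically closed field of any characteristic. Let $A\subset X$ be an unobstructed abelian variety with trivial normal bundle, of dimension $a$ with $n/2\le a<n$. Then there is a hypersurface $D\subset X$ such that a general deformation of $A$ contains a translate of an abelian subvariety which has dimension at least $2a-n+1$ and is disjoint from $D$. In particular, the Picard number of $X$ is at least two.
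\end{theorem}

Such an $A$ looks locally like a fiber of a fibration, and the problem is to decide what this forces globally. Beauville \cite{Be} posed it for Lagrangian tori in hyperk\"ahler manifolds, where $a=n/2$. In that case $A$ is a fiber, by Greb--Lehn--Rollenske \cite{GLR} and Hwang--Weiss \cite{HW}; see also \cite{Am}, \cite{AC} and \cite{GLR2}. The main step in the projective case is the construction in \cite{HW} of a hypersurface disjoint from a deformation of $A$, and it depends on the symplectic form. Other ambient manifolds are considered in Section 3 of \cite{GLR} and, when the canonical bundle is trivial, in Section 3 of \cite{BD}. For linear spaces in place of abelian varieties, a bound on the Picard number like ours is due to Novelli--Occhetta \cite{NO}.

Theorem \ref{t.main} shows that the dimension of $A$ is by itself enough to produce a hypersurface which is not ample. The statement fails for $a=(n-1)/2$, and under its hypotheses $A$ need not be a fiber (Examples \ref{e.threefold} and \ref{e.quotient}).

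A related problem comes from Lang's conjecture, which predicts that every Calabi--Yau manifold is swept out by rational images of abelian varieties (see \cite{Vo} and Section 7 of \cite{LP}). How large can these be? For a general Calabi--Yau hypersurface in projective space, Voisin showed that they can only be curves (\cite{Vo}, Theorem 3.30). The next theorem concerns images under morphisms. It applies to every simply-connected Calabi--Yau or hyperk\"ahler manifold of Picard number one, general or not, and bounds their dimension by $n/2$.

\begin{theorem}\label{t.cover}
Let $X$ be a non-uniruled complex projective manifold of dimension $n$, covered by abelian varieties of dimension $a$ with $n/2<a<n$.
\begin{enumerate}
\item There are a sequence $X_\ell\to\cdots\to X_1\to X_0=X$ of Galois covers, a nonempty Zariski open subset $Y\subset X_\ell$ which is \'etale over $X$, and a smooth projective morphism $Y\to B$ whose fibers are abelian varieties of dimension at least $2a-n$.
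\item If $X$ is simply connected, its Picard number is at least two.
\end{enumerate}
\end{theorem}

The content of (1) is that each cover is Galois. For every $n\ge2$, there is an $X$ with $a=\lfloor n/2\rfloor$ which has no such sequence with fibers of positive dimension (Example \ref{e.K3}). For larger $a$, we can describe $X$ without passing to a cover.

\begin{theorem}\label{t.Kummer}
In the setting of Theorem \ref{t.cover}, assume that $a\ge 2n/3$. Then there is a dominant rational map from $X$ to a variety, possibly a point, whose general fiber is birational to the quotient of an abelian variety of dimension greater than $3a-2n$ by a finite group. If $X$ has Picard number one, then $X$ is an \'etale quotient of an abelian variety.
\end{theorem}

We do not know whether $2n/3$ is optimal here. Nor do we know whether $D$ in Theorem \ref{t.main} can always be chosen disjoint from a whole deformation of $A$, as it can in the complex symplectic case.

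The abelian varieties in these theorems define a multi-valued foliation, or web, on $X$. Our assumptions on $a$ force any two of its sheets to share an abelian subvariety of positive dimension. To each such subvariety we attach the subgroup of the Galois group of the web generated by the inertia groups of the divisors which it crosses. The geometric part of the proof, Proposition \ref{p.inertia}, says that the groups attached to one sheet fix all the subvarieties in that sheet. The algebraic part, Corollary \ref{c.intersecting}, then shows that one of these groups is subnormal. Wielandt's subnormality criterion was first applied to webs in \cite{HW}, from which we also take the device of finding $D$ as a branch divisor. The argument there requires the sum of any two sheets to be integrable, and ours does not. Theorem \ref{t.Kummer} is proved by applying the measuring argument of Chermak--Delgado \cite{CD} to the vector fields given by the periods of the sheets.

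\bigskip
\noindent {\bf Conventions}

\noindent 1. The ground field $k$ is algebraically closed and uncountable. In Section \ref{s.commutative}, in Proposition \ref{p.covered} and in the examples, $k=\C$.

\noindent 2. Varieties are irreducible and quasi-projective, and a manifold is a nonsingular variety. A manifold is simply connected if it has no nontrivial connected finite \'etale cover.

\noindent 3. A Galois cover is a finite surjective morphism of normal varieties inducing a Galois extension of function fields. It may be ramified.

\section{A subnormality theorem for intersecting sets}

All groups in this section are finite. Only Corollary \ref{c.intersecting} is needed later, in the proof of Theorem \ref{t.tower}.

Recall that $H\subset G$ is {\em subnormal} if there is a chain of subgroups
$$H=G_\ell\lhd\cdots\lhd G_1\lhd G_0=G.$$
Intersecting the chain with any subgroup containing $H$, we see that $H$ is subnormal in that subgroup too. We use the following criterion of Wielandt (\cite{Wi}, Satz 2).

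\begin{theorem}\label{t.Wielandt}
A subgroup $H$ of a finite group $G$ is subnormal, provided that it is subnormal in $\langle H,gHg^{-1}\rangle$ for each $g\in G$.
\end{theorem}

\begin{definition}\label{d.marked}
A {\em marked $G$-set} is a finite set $\sP$ with an action of $G$, together with subgroups $H_p\subset G$ for $p\in\sP$, such that $H_{gp}=gH_pg^{-1}$ for all $g$ and $p$. A subset $\Sigma\subset\sP$ is {\em stationary} if $H_p$ fixes $q$ for all $p,q\in\Sigma$. Subsets and translates of stationary sets are stationary.
\end{definition}

For instance, let $G$ act on itself by conjugation and put $H_p=\langle p\rangle$. Abelian subgroups are then stationary, and for them the next statement is Zenkov's theorem \cite{Ze}. We adapt the proof of that theorem given in \cite{Is}, Theorem 2.18.

\begin{theorem}\label{t.Zenkov}
Let $\Sigma$ and $\Sigma'$ be stationary subsets of a marked $G$-set $\sP$. Assume that $\Sigma\cap\Sigma'$ is minimal under inclusion among the sets $\Sigma\cap g\Sigma'$, $g\in G$. Then $H_p$ is subnormal in $G$ for every $p\in\Sigma\cap\Sigma'$.
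\end{theorem}

\begin{proof}
We use induction on $|G|$. Fix $p\in\Sigma\cap\Sigma'$. For $g\in G$, let $N_g$ be the subgroup generated by the $H_q$ with $q\in\Sigma\cup g\Sigma'$.

Suppose that $N_g=G$ for some $g$. Since $\Sigma$ and $g\Sigma'$ are stationary, each $q\in\Sigma\cap g\Sigma'$ is fixed by $G$, and so $q=g^{-1}q\in\Sigma'$. Minimality gives $\Sigma\cap g\Sigma'=\Sigma\cap\Sigma'$. Hence $G$ fixes $p$, and $H_p$ is normal.

Suppose now that all $N_g$ are proper subgroups. Fix $g$ and put
$$N=N_g,\qquad \sP'=\{q\in\sP : H_q\subset N\},\qquad \Sigma''=\Sigma'\cap\sP'.$$
Then $\sP'$ is a marked $N$-set with stationary subsets $\Sigma$ and $\Sigma''$. For $h\in N$,
$$\Sigma\cap h\Sigma''=\Sigma\cap h\Sigma'\cap\sP'=\Sigma\cap h\Sigma'.$$
So the minimality hypothesis holds for $N,\Sigma,\Sigma''$, and $H_p$ is subnormal in $N$ by induction. As $gp\in g\Sigma'$, the group $N$ contains $gH_pg^{-1}$. Thus $H_p$ is subnormal in $\langle H_p,gH_pg^{-1}\rangle$. Since $g$ was arbitrary, Theorem \ref{t.Wielandt} applies.
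\end{proof}

\begin{corollary}\label{c.intersecting}
If a stationary set $\Sigma$ meets each of its translates, then $H_p$ is subnormal in $G$ for some $p\in\Sigma$.
\end{corollary}

\begin{proof}
Take for $\Sigma'$ a translate of $\Sigma$ with $|\Sigma\cap\Sigma'|$ minimal.
\end{proof}

\section{Webs of abelian varieties}

\begin{definition}\label{d.web}
Let $X$ be a manifold of dimension $n$ and let $0<a<n$. A {\em web of dimension $a$} on $X$ is a pair $\sW=[\mu:U\to X,\ \rho:U\to K]$ of morphisms of manifolds, where $\mu$ is \'etale and $\rho$ is a smooth projective morphism whose fibers are abelian varieties of dimension $a$. The images $\mu(\rho^{-1}(b))$, $b\in K$, are the {\em members} of $\sW$. They may be singular.

The scheme $U\times_XU$ is \'etale over $X$ and closed in $U\times U$. Hence
$$\varphi=(\rho,\rho):U\times_XU\to K\times K$$
is proper. Its image is the set of pairs of members which meet. The {\em overlap} of $\sW$ is the integer
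$$s(\sW)=n-\dim\varphi(U\times_XU).$$
\end{definition}

If $K'\to K$ is an \'etale morphism of manifolds, then $U\times_KK'$ defines another web, whose overlap is at least $s(\sW)$. We call this a {\em base change} of $\sW$. After a base change, $\rho$ has a section and is therefore an abelian scheme (\cite{MFK}, Theorem 6.14).

\begin{proposition}\label{p.overlap}
We have $s(\sW)\ge 2a-n$. If $\sW$ has two disjoint members, then $s(\sW)\ge 2a-n+1$.
\end{proposition}

\begin{proof}
The image of $\varphi$ is closed in the variety $K\times K$, which has dimension $2(n-a)$. In the second case it is a proper subset.
\end{proof}

Versions of part (i) of the next lemma for complex tori appear in \cite{Am}, \cite{AC}, \cite{GLR2} and \cite{HW}. We give a proof valid in all characteristics.

\begin{lemma}\label{l.subtorus}
Over an uncountable algebraically closed field, let $A$ be an abelian variety, let $q:V\to A$ be an \'etale morphism from a variety, and let $f:V\to Z$ be a proper morphism to a variety.
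\begin{enumerate}
\item[(i)] The morphism $q$ sends each irreducible component of each fiber of $f$ onto a translate of an abelian subvariety.
\item[(ii)] There is an abelian subvariety $S\subset A$ such that the function fields of $f(V)$ and of $A/S$ have the same algebraic closure in the function field of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a component of $f^{-1}(z)$ with its reduced structure, and let $T_m$ be the $m$-th infinitesimal neighborhood of $0$ in $A$. Since $q$ is \'etale, the morphism $F\times T_m\to A$ given by $(y,t)\mapsto q(y)+t$ has a unique lift $\theta_m:F\times T_m\to V$ extending the inclusion of $F$. The composite $f\circ\theta_m$ takes values in an affine neighborhood of $z$. As $F$ is a complete variety, it factors through $T_m$.

It follows that the formal germ of $f^{-1}(z)$ at $y\in F$, carried to the origin of $A$ by $v\mapsto q(v)-q(y)$, does not depend on $y$. Suppose that $y,y'\in F$ lie on no other component of the fiber. Then this germ has dimension $\dim F$, and its reduction lies in both $q(F)-q(y)$ and $q(F)-q(y')$. These two varieties have dimension $\dim F$, so they coincide. Thus $q(F)$ is invariant under all differences of its points, which proves (i).

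Let $e=\dim V-\dim f(V)$. For an abelian subvariety $S$ of dimension $e$, let $V_S\subset V$ be the closed set of points at which the fiber of
$$V\to f(V)\times A/S$$
has dimension at least $e$. By (i), the sets $V_S$ cover the closed points of a dense open subset of $V$. There are only countably many $S$, so $V_S=V$ for one of them. The image of the displayed morphism then has dimension at most $\dim A-e$. It dominates both factors, which have dimension $\dim A-e$. This proves (ii).
\end{proof}

\begin{notation}\label{n.sheets}
Given a web, fix an algebraic closure $\Omega$ of $k(X)$ containing $k(U)$. For a subfield $F\subset\Omega$, write $\overline F$ for its algebraic closure in $\Omega$. The field $Q_1=\overline{k(K)}$ has finitely many conjugates $Q_1,\dots,Q_c$ under ${\rm Aut}(\Omega/k(X))$, because $k(U)$ is finite over $k(X)$. Put
$$Q_{ij}=Q_{ji}=\overline{Q_iQ_j}.$$
One should think of $Q_i$ as the field of first integrals of the $i$-th sheet of the web, and of $Q_{ij}$ as that of the intersection of two sheets. A base change with $k(K')\subset Q_1$ changes none of these fields.
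\end{notation}

\begin{proposition}\label{p.subscheme}
Let $s=s(\sW)$. After a base change, $U\to K$ is an abelian scheme with abelian subschemes $S_1,\dots,S_c$ of relative dimension at least $s$ such that
$$Q_{1j}=\overline{k(U/S_j)}\quad\text{for all } j.$$
\end{proposition}

\begin{proof}
We may assume that $\rho$ is an abelian scheme. Write $Q_j=\sigma Q_1$. The inclusion $k(U)\subset\Omega$ and its composite with $\sigma$ define an $\Omega$-point of $U\times_XU$. Extend scalars along $\Spec Q_1\to K$ in the first factor, and let $V$ be the component containing this point. Over $Q_1$, the two projections give an \'etale morphism $q$ from $V$ to the abelian variety $A=U\times_K\Spec Q_1$ and a proper morphism $f:V\to K\times_k\Spec Q_1$.

Our $\Omega$-point lies over the generic point of $A$, so it embeds the function field of $V$ in $\Omega$. The function field of $f(V)$ becomes $Q_1\cdot\sigma k(K)$. By Lemma \ref{l.subtorus}, $Q_{1j}=\overline{Q_1(A/S)}$ for some abelian subvariety $S\subset A$. The field $k(K)\cdot\sigma k(K)$ is the residue field of a point in the image of $\varphi$. Hence
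$$\dim S=n-{\rm tr.deg}_k\,Q_{1j}\ge s.$$
By Chow's rigidity theorem, an abelian subvariety of the geometric generic fiber is defined over a finite separable extension of $k(K)$ (see Section 3 of \cite{Co}). Choose one extension which works for all $j$, and spread out the subvarieties and their quotients.
\end{proof}

\section{Webs with positive overlap}

\begin{definition}\label{d.inertia}
Let $\sW$ satisfy the conclusion of Proposition \ref{p.subscheme}. Let $L\subset\Omega$ be the Galois closure of $k(U)$ over $k(X)$, let $G$ be its Galois group, and let $\widehat X$ be the normalization of $X$ in $L$. Since $L$ contains all conjugates of $k(K)$, the group $G$ acts on the finite set of fields
$$\sP=\{Q_{ij} : 1\le i,j\le c\}.$$

For a prime divisor $E\subset\widehat X$, the {\em inertia group} $I_E$ consists of the elements of $G$ which fix $E$ pointwise. Recall that, for a subgroup $H\subset G$, the morphism $\widehat X/H\to X$ is \'etale at the generic point of the image of $E$ if and only if $I_E\subset H$.

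For $P\in\sP$, we call $E$ {\em $P$-horizontal} if ${\rm ord}_E$ vanishes on all nonzero elements of $P\cap L$. Let $H_P\subset G$ be the subgroup generated by the inertia groups of all $P$-horizontal divisors. Then $H_{gP}=gH_Pg^{-1}$, so $\sP$ is a marked $G$-set.
\end{definition}

\begin{proposition}\label{p.inertia}
Put $\Sigma=\{Q_{11},\dots,Q_{1c}\}$. For each $P\in\Sigma$, the group $H_P$ acts trivially on $k(U)$. The set $\Sigma$ is stationary and meets each of its translates.
\end{proposition}

\begin{proof}
Let $E$ be $P$-horizontal, with valuation ring $R\subset L$. Since $k(K)\subset P\cap L$, we have $k(K)\subset R$. As $\rho$ is proper, $\Spec L\to U$ extends to a morphism $\psi:\Spec R\to U$. This is a morphism over $X$, because $X$ is separated.

For $g\in I_E$, the $X$-morphisms $\psi$ and $\psi\circ g$ agree on the closed point. Since $\mu$ is unramified, their equalizer is open in $\Spec R$, so they are equal. Thus $g$ acts trivially on $k(U)$, and so does $H_P$. Each $Q_{1j}$ is the algebraic closure of the subfield $k(U/S_j)$ of $k(U)$. Therefore $H_P$ fixes every element of $\Sigma$.

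Finally, if $gQ_1=Q_i$, then $g\Sigma=\{Q_{i1},\dots,Q_{ic}\}$. This contains $Q_{i1}=Q_{1i}\in\Sigma$.
\end{proof}

The following theorem does not require $X$ to be complete.

\begin{theorem}\label{t.tower}
Let $\sW$ be a web on a manifold $X$ with $s(\sW)\ge1$. Then there are a sequence $X_\ell\to\cdots\to X_0=X$ of Galois covers, a nonempty Zariski open subset $Y\subset X_\ell$ which is \'etale over $X$, and a smooth projective morphism $Y\to B$ whose fibers are abelian varieties of dimension at least $s(\sW)$. Their images in $X$ are the $\mu$-images of general translates of abelian subvarieties in general fibers of $\rho$.
\end{theorem}

\begin{proof}
Make the base change of Proposition \ref{p.subscheme}. By Proposition \ref{p.inertia} and Corollary \ref{c.intersecting}, there is $P=Q_{1j}$ for which $H=H_P$ is subnormal in $G$. Write $S=S_j$. Choose a chain $H=G_\ell\lhd\cdots\lhd G_0=G$ and put $X_i=\widehat X/G_i$. Each $X_{i+1}\to X_i$ is a Galois cover.

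By Proposition \ref{p.inertia}, the field $k(X_\ell)=L^H$ contains $k(U)$. Let $U'$ be the normalization of $U$ in $L^H$. The induced morphism $U'\to X_\ell$ is birational and quasi-finite. By Zariski's main theorem it is an open immersion.

Let $E'\subset U'$ be a prime divisor dominating $U/S$, and let $E\subset\widehat X$ be a prime divisor over its closure. The valuation ${\rm ord}_E$ is trivial on $k(U/S)$, hence on the algebraic extension $P\cap L$ of this field. So $E$ is $P$-horizontal, and $I_E\subset H$. Therefore $X_\ell\to X$ is \'etale at the generic point of $E'$, and so is $U'\to U$.

By purity of the branch locus, the set where $U'\to U$ is not \'etale is a union of divisors. We have just seen that none of them dominates $U/S$. Let $B_0\subset U/S$ be the complement of their images, and let $Y\subset U'$ be the inverse image of $B_0$. Then $Y$ is \'etale over $X$, and is smooth and projective over $B_0$. Let $Y\to B\to B_0$ be the Stein factorization. Each fiber of $Y\to B$ is a connected finite \'etale cover of a translate of a fiber of $S\to K$. By the Serre--Lang theorem it is an abelian variety.
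\end{proof}

\begin{lemma}\label{l.branch}
Let $X'\to X$ be a Galois cover of a manifold. Let $Y$ be a variety with a morphism to $X'$ such that $Y\to X$ is \'etale. Then the branch locus of $X'\to X$ is disjoint from the image of $Y$.
\end{lemma}

\begin{proof}
By purity, each component $D$ of the branch locus is a hypersurface. If $D$ meets the image of $Y$, then some prime divisor of $Y$ dominates $D$, and its valuation is unramified over $k(X)$. So is the restriction of this valuation to $k(X')$. Thus the cover is unramified along one of the divisors over $D$. Being Galois, it is unramified along all of them, a contradiction.
\end{proof}

\begin{proposition}\label{p.hypersurface}
In Theorem \ref{t.tower}, assume that $X$ is simply connected. Then $X$ has a hypersurface disjoint from the image of a general fiber of $Y\to B$.
\end{proposition}

\begin{proof}
Delete the isomorphisms from the sequence of covers. If $\ell\ge1$, then $X_1\to X$ is not \'etale, and by Lemma \ref{l.branch} we can take its branch divisor. If $\ell=0$, then $Y$ is open in $X$ and $\dim B\ge n-a>0$. In this case take the closure of the inverse image of a hypersurface in $B$.
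\end{proof}

\section{Commutative webs}\label{s.commutative}

This section prepares the proof of Theorem \ref{t.Kummer}. We work over $\C$. We use the equivalence between abelian schemes over a manifold and polarizable variations of integral Hodge structures of type $\{(-1,0),(0,-1)\}$ (\cite{De}, 4.4.3).

\begin{definition}\label{d.period}
Let $\sW=[\mu:U\to X,\ \rho:U\to K]$ be a web of dimension $a$. The tangent space of a fiber of $\rho$ at any point contains the period lattice of that fiber. A {\em period field} is a local holomorphic vector field on $U$ all of whose values lie in these lattices. The period fields form a local system of rank $2a$, pulled back from $K$. They are tangent to the fibers and translation invariant along them, so they commute with one another.

Choose a Zariski open subset $X^o\subset X$ such that $U^o=\mu^{-1}(X^o)$ is a finite \'etale cover of $X^o$, say of degree $d$. For $x\in X^o$, write $\mu^{-1}(x)=\{u_1,\dots,u_d\}$. Let $\Lambda_i$ be the group of germs of vector fields at $x$ which are images of period fields at $u_i$. We call $\sW$ {\em commutative} if $[\Lambda_i,\Lambda_j]=0$ for all $i$ and $j$. By analytic continuation, this does not depend on $x$. It is unaffected by base change.
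\end{definition}

\begin{proposition}\label{p.CD}
Let $\sW$ be a web of dimension $a$ on $X$. Suppose that $s(\sW)\ge s$ for an integer $s$ with $a/2\le s<a$. Then $X$ carries a commutative web of dimension greater than $2s-a$.
\end{proposition}

\begin{proof}
Assume that $\rho$ is an abelian scheme, and fix a general $x\in X^o$. Call a subspace of $\Lambda_i\otimes\Q$ {\em toral} if the real span of its values is a complex subspace at every point near $x$. Sums and intersections of toral subspaces are toral. A subspace is toral exactly when the complex span of its values has at most half its rational dimension at all these points. This condition is the vanishing of certain minors, so it is preserved by analytic continuation.

Consider tuples $C=(C_1,\dots,C_d)$ of toral subspaces $C_i\subset\Lambda_i\otimes\Q$, with inclusions, sums and intersections taken componentwise. Put $|C|=\frac12\sum_i\dim_\Q C_i$. Let $C^\perp$ be the tuple whose $i$-th entry is the largest toral subspace of $\Lambda_i\otimes\Q$ commuting with all of $C_1,\dots,C_d$. Then
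$$C\subset C^{\perp\perp},\qquad (C+C')^\perp=C^\perp\cap C'^\perp,\qquad (C\cap C')^\perp\supset C^\perp+C'^\perp.$$
As in \cite{CD}, put $m(C)=|C|+|C^\perp|$. These relations give
$$m(C^\perp)\ge m(C),\qquad m(C\cap C')+m(C+C')\ge m(C)+m(C').$$
Thus the tuples maximizing $m$ are closed under intersection and under $\perp$. Let $M$ be the smallest of them. Then $M\subset M^\perp$.

The group $\pi_1(X^o,x)$ acts on tuples by analytic continuation. It permutes the indices transitively and preserves $m$, so it fixes $M$. Hence all $M_i$ have the same dimension $2e$. Also $M_1$ is invariant under $\pi_1(U^o,u_1)$, which maps onto $\pi_1(K)$. So $M_1$ defines an abelian subscheme $S\subset U$ of relative dimension $e$. If $e>0$, then $[\mu,\ U\to U/S]$ is a web, and it is commutative because $M\subset M^\perp$.

It remains to show that $e>2s-a$. Let $V$ be the component of $U\times_XU$ through $(u_1,u_i)$. As $x$ is general, $V\to\varphi(V)$ is smooth over a neighborhood of $\varphi(u_1,u_i)$, with fibers of dimension at least $s$. By Lemma \ref{l.subtorus} (i), the components of these fibers are \'etale covers of abelian varieties, hence abelian varieties. Both projections map them to fibers of $\rho$ by homomorphisms, up to translation. Thus the period fields of this family are sent to period fields at $u_1$ and at $u_i$. They span a toral subspace $C_i\subset\Lambda_i\otimes\Q$ of dimension at least $2s$ which is contained in $\Lambda_1\otimes\Q$. For $i=1$ we get $C_1=\Lambda_1\otimes\Q$.

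Since $\Lambda_1$ is commutative, this tuple satisfies $C\subset C^\perp$. Therefore
$$de+da\ \ge\ m(M)\ \ge\ m(C)\ \ge\ 2a+2(d-1)s\ >\ 2ds,$$
as required.
\end{proof}

\begin{lemma}\label{l.extend}
Let $\sW$ be commutative, let $u\in U^o$, and let $A$ be the fiber of $\rho$ through $u$. Any germ in $\Lambda_1+\dots+\Lambda_d$ at $\mu(u)$, pulled back to $u$, extends to a single-valued holomorphic vector field on a neighborhood of $A$.
\end{lemma}

\begin{proof}
Let $v$ be the pulled back germ. Let $O$ be a small ball around $\rho(u)$, and let $\Lambda$ be the group of period fields on $\rho^{-1}(O)$. The real torus $\mathbb T=(\Lambda\otimes\R)/\Lambda$ acts on $\rho^{-1}(O)$ by fiberwise translations. Each element acts biholomorphically, and the action is simply transitive on each fiber. Since $v$ commutes with $\Lambda$, it is invariant under the elements of $\mathbb T$ near the identity.

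Restrict $v$ to a section of $\rho$ over $O$ through $u$, and extend it to a $\mathbb T$-invariant field on $\rho^{-1}(O)$. This field agrees with $v$ near the section. By invariance it is holomorphic everywhere.
\end{proof}

\begin{proposition}\label{p.Kummer}
Let $\sW$ be a commutative web on $X$. Then there is a dominant rational map $\pi$ on $X$ which is constant on general members of $\sW$ and whose general fiber is birational to the quotient of an abelian variety by a finite group.
\end{proposition}

\begin{proof}
Assume that $\rho$ is an abelian scheme. After shrinking $X^o$, the tangent spaces of the $d$ sheets span an algebraic subbundle $\sF\subset T(X^o)$. It is integrable, being locally spanned by commuting vector fields.

Consider the points joined to $x\in X^o$ by a chain of $d$ sets of the form $\mu(\rho^{-1}(b)\cap U^o)$. They form a constructible set which lies in the leaf of $\sF$ through $x$, and so has dimension at most the rank of $\sF$. Composing flows tangent to the $d$ sheets shows that this set contains a neighborhood of $x$ in the leaf. Hence all leaves are algebraic. A foliation with algebraic leaves is defined by a rational map $\pi$ with irreducible general fibers (see Section 3 of \cite{AD}). Shrinking $X^o$ again, we may assume that $\pi$ is a smooth morphism on $X^o$. Let $Z\subset X^o$ be a general fiber and let $x\in Z$.

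\medskip
We first trivialize the tangent bundle of a cover of $Z$. Let $\fg_i$ be the complex span of the restrictions of $\Lambda_i$ to $Z$, and put $\fg=\sum_i\fg_i$. A vector field commuting with a commuting frame has constant coefficients in that frame. So evaluation identifies $\fg$ with the tangent space of $Z$ at any point near $x$. It identifies $A_i=\fg_i/\Lambda_i$ with the corresponding fiber of $\rho$.

Let $\Gamma\subset{\rm GL}(\fg)$ be the image of $\pi_1(Z,x)$ under analytic continuation. The subgroup of $\pi_1(Z,x)$ fixing all $u_i$ has finite index, and acts on each $A_i$ by automorphisms preserving a polarization. Thus $\Gamma$ is finite. Let $Z'\to Z$ be the associated finite \'etale cover with group $\Gamma$. The elements of $\fg$ are global commuting vector fields on $Z'$. We will show that $Z'$ is birational to an abelian variety. This suffices, since birational self-maps of an abelian variety are biregular.

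\medskip
Next we integrate $\fg_i$ to a rational map $A_i\times Z'\dashrightarrow Z'$. Let $Z''\to Z'$ be the finite \'etale Galois cover corresponding to the loops which also fix all $u_i$. It carries morphisms $\sigma_i:Z''\to U$ over $X$. The pull-back of the abelian scheme $U$ by $\rho\circ\sigma_i$ has constant periods and trivial monodromy, so it is $A_i\times Z''$. Define
$$\alpha_i:A_i\times Z''\to X,\qquad \alpha_i(t,z)=\mu(\sigma_i(z)+t).$$
The open set $O_i=\alpha_i^{-1}(X^o)$ contains $\{0\}\times Z''$ and is mapped into $Z$.

Pull back the cover $Z'\to Z$ to $O_i$, and take the component $\widetilde O_i$ containing the tautological lift of $\{0\}\times Z''$. The smooth morphism $\widetilde O_i\to Z''$ has a section, so its general fiber is connected. By Lemma \ref{l.extend}, the cover is trivial over each fiber of $O_i\to Z''$. Hence $\widetilde O_i\to O_i$ has degree one, and $\alpha_i$ lifts to a morphism $O_i\to Z'$.

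For small $t\in\fg_i$, this lift sends $(t,z)$ to $\exp(t)\bar z$, where $\bar z\in Z'$ is the image of $z$ and $\exp(t)$ is the time-one flow. It is therefore invariant under the Galois group of $Z''\to Z'$. So it descends to a rational map $\beta_i:A_i\times Z'\dashrightarrow Z'$ which is regular along $\{0\}\times Z'$.

\medskip
Now fix $z\in Z'$, put $T=A_1\times\dots\times A_d$, and define
$$\Phi:T\dashrightarrow Z',\qquad \Phi(t_1,\dots,t_d)=\beta_1(t_1,\beta_2(t_2,\dots,\beta_d(t_d,z)\dots)).$$
Near the origin, $\Phi$ is regular and equals $\exp(t_1+\dots+t_d)z$. Thus $\Phi$ is dominant, and throughout its domain it sends the invariant vector field $(\xi_1,\dots,\xi_d)$ to $\xi_1+\dots+\xi_d\in\fg$. Let $N\subset T$ be the closed subgroup of translations preserving $\Phi$. If $\Phi(t)=\Phi(t')$, the uniqueness of integral curves gives $\Phi(t+\epsilon)=\Phi(t'+\epsilon)$ for all small $\epsilon$, and so $t'-t\in N$. Hence $\Phi$ induces a birational map $T/N\dashrightarrow Z'$.
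\end{proof}

\begin{proposition}\label{p.Picardone}
A projective manifold $X$ of Picard number one which carries a commutative web is an \'etale quotient of an abelian variety.
\end{proposition}

\begin{proof}
Every hypersurface in $X$ is ample, so it meets every member. Since $\mu^*K_X=K_U$ is trivial on the fibers of $\rho$, the class $K_X$ is numerically trivial.

Use the notation of the preceding proof. A nonconstant rational function on the target of $\pi$ would pull back to a function on $U$ coming from $K$. Its zero divisor in $X$ would then miss a general member. Hence $\pi$ is constant and $Z=X^o$.

Let $\widetilde X$ be the normalization of $X$ in the function field of $Z'$. Let $A$ be a fiber of $\rho$ meeting $U^o$. By Lemma \ref{l.extend}, the pull-back of $Z'\to X^o$ is trivial on the intersection of $U^o$ with a neighborhood of $A$. As $\mu$ is \'etale, the branch divisor of $\widetilde X\to X$ misses $\mu(A)$, and so is empty. Thus $\widetilde X$ is a manifold, \'etale over $X$, with numerically trivial canonical class. Its birational map to an abelian variety is a morphism, whose ramification divisor is a canonical divisor of $\widetilde X$. This divisor must vanish, so the morphism is an isomorphism.
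\end{proof}

\section{Webs of large dimension}

\begin{definition}\label{d.terms}
Let $X$ be a projective manifold. A closed submanifold $A\subset X$ is {\em unobstructed} if $[A]$ is a smooth point of the Hilbert scheme of $X$. A {\em general deformation} of $A$ is a general member of the component through $[A]$. We say that $X$ is {\em covered by abelian varieties of dimension $a$} if there are an abelian scheme of relative dimension $a$ over a variety and a dominant morphism from its total space to $X$ which is finite on each fiber.
\end{definition}

\begin{proposition}\label{p.Hilbert}
Let $A\subset X$ be an unobstructed abelian variety with trivial normal bundle and $0<\dim A<\dim X$. Then the deformations of $A$ parametrized by some Zariski neighborhood of $[A]$ form a web, and this web has two disjoint members.
\end{proposition}

\begin{proof}
Let $K$ be a nonsingular neighborhood of $[A]$ over which the universal family $\rho:U\to K$ is smooth. Its fibers are abelian varieties by \cite{MFK}, Theorem 6.14. The tangent space of $K$ at $[A]$ is the space of sections of the normal bundle, which maps isomorphically onto each normal space. So $\mu:U\to X$ is \'etale along $A$, and we can shrink $K$ to make it \'etale everywhere.

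Now $U\times_XU$ is the disjoint union of the diagonal and a closed subset $V$. Since $\mu$ is injective on $A$, the closed set $\varphi(V)$ does not contain $([A],[A])$. The diagonal is sent to the diagonal of $K\times K$, and $\dim K>0$. Hence $\varphi$ is not surjective.
\end{proof}

The next proposition is standard. For elliptic curves, compare Section 5 of \cite{LP}.

\begin{proposition}\label{p.covered}
A non-uniruled complex projective manifold $X$ of dimension $n$ which is covered by abelian varieties of dimension $a$, $0<a<n$, carries a web of dimension $a$.
\end{proposition}

\begin{proof}
At a general point of the covering family, the differential of the map to $X$ is surjective, and is injective on the tangent space of the fiber. Restricting to a suitable locally closed submanifold $K$ of dimension $n-a$ in the base, we obtain an abelian scheme $\rho:U\to K$ and a dominant generically finite morphism $\mu:U\to X$. Let $R$ be its ramification divisor.

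Suppose that $R$ dominates $K$. On a general fiber $A$, it cuts out a nonzero effective divisor linearly equivalent to $-\mu^*K_X|_A$. The images of complete intersection curves in these fibers have negative degree against $K_X$ and cover a dense open subset of $X$. By the criterion of Miyaoka--Mori \cite{MM}, this makes $X$ uniruled, a contradiction. So we can shrink $K$ until $R$ is empty.
\end{proof}

Before assembling the proofs, we give the examples announced in the introduction.

\begin{example}\label{e.threefold}
The double cover of a smooth cubic threefold branched along a smooth quartic section is a simply-connected Calabi--Yau threefold of Picard number one. The inverse image of a general line is a smooth elliptic curve with trivial normal bundle, moving in a two-dimensional family (see Section 4 of \cite{LP}). So Theorem \ref{t.main} fails for $(n,a)=(3,1)$.
\end{example}

\begin{example}\label{e.K3}
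A projective K3 surface $Z$ of Picard number one is covered by elliptic curves (\cite{Hu}, Corollary 13.2.2). So Theorem \ref{t.cover} (2) fails for $a=n/2$. More generally, let $X$ be $Z^a$ or the product of $Z^a$ with a curve of genus two. It is covered by abelian varieties of dimension $a=\lfloor n/2\rfloor$.

Suppose that there are $X_\ell\to\dots\to X$ and $Y\to B$ as in Theorem \ref{t.cover} (1), with general fiber $T$ of positive dimension. Write $X=P\times X'$, where $P$ is the product of the factors on which $T$ is nonconstant. These are all copies of $Z$. An effective divisor class on $P$ is a nonnegative combination of the ample generators of the factors. Hence every hypersurface in $P$ meets the image of $T$.

We claim that $X_i=P\times X_i'$ for some covers $X_i'$ of $X'$. Assume this for $i$. By Lemma \ref{l.branch}, applied over the smooth locus of $X_i$, no component of the branch divisor of $X_{i+1}\to X_i$ dominates $X_i'$. As $P$ is simply connected, the cover is pulled back from $X_i'$, which proves the claim. It follows that the fibers $T$ fiber an open subset of $P$. Since $T\ne P$, a general one misses some hypersurface of $P$, a contradiction.
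\end{example}

\begin{example}\label{e.quotient}
Let $E=\C/\Z[\sqrt{-1}]$ and $n\ge4$. Let $g$ act on $E^n$ as $-\sqrt{-1}$ on the second coordinate and as $\sqrt{-1}$ on the others. A resolution $X$ of the isolated singularities of $E^n/\langle g\rangle$ is simply connected. Put $A=\{z_1=z_2,\ z_3=0\}$. The third coordinate shows that a general translate of $A$ is disjoint from its images under $g,g^2,g^3$. So it embeds in $X$ as an unobstructed submanifold with trivial normal bundle. It is not a fiber: since $gA\ne A$, two of its deformations pass through a general point.

The covers in Theorem \ref{t.cover} (1) cannot be omitted either. Let $E$ be an elliptic curve without complex multiplication, let $\zeta$ be a root of unity of prime order $p\ge5$, and put $T=E\otimes_\Z\Z[\zeta]$. The singularities of $T/\langle\zeta\rangle$ are isolated, Gorenstein and terminal. So a resolution $X$ has an effective canonical divisor whose support is the exceptional divisor, and $X$ is covered by general translates of $E^{p-2}\subset T$. If an open subset of $X$ were fibered in abelian varieties of positive dimension, adjunction would make the general fiber miss the exceptional divisor. This would give a nonzero proper $\zeta$-invariant abelian subvariety of $T$, and there is none.
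\end{example}

\begin{proof}[Proof of Theorems \ref{t.cover} and \ref{t.Kummer}]
By Propositions \ref{p.covered} and \ref{p.overlap}, $X$ carries a web of dimension $a$ with overlap at least $2a-n\ge1$. Theorem \ref{t.tower} gives Theorem \ref{t.cover} (1). If $X$ is simply connected, Proposition \ref{p.hypersurface} gives a hypersurface disjoint from a complete curve. It is not ample, so the Picard number is at least two.

If $a\ge2n/3$, the integer $s=2a-n$ satisfies $a/2\le s<a$. By Proposition \ref{p.CD}, $X$ carries a commutative web of dimension greater than $2s-a=3a-2n$. Theorem \ref{t.Kummer} now follows from Propositions \ref{p.Kummer} and \ref{p.Picardone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Propositions \ref{p.Hilbert} and \ref{p.overlap}, the deformations of $A$ form a web with overlap at least $2a-n+1\ge1$. Let $Y\to B$ be the morphism given by Theorem \ref{t.tower}. The images of its fibers in $X$ are translates of abelian subvarieties of dimension at least $2a-n+1$ in general deformations of $A$. By Proposition \ref{p.hypersurface}, there is a hypersurface $D$ disjoint from a general one. As $D$ is not ample, the Picard number of $X$ is at least two.
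\end{proof}

\end{document}
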